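\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Blow-up and Nonuniqueness for Multidimensional\\ Forward Backward SDEs in Weak Formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which nondegenerate Markovian forward backward SDEs in weak formulation, with a diffusion coefficient depending on $Z$, are wellposed on arbitrary time intervals. Let $d$ and $m$ be the dimensions of the forward and backward components. Wellposedness holds for all Lipschitz data if and only if $m=1$, and for all smooth data if and only if $\min(d,m)=1$. The main step is a finite time gradient blow-up for a uniformly parabolic system $\pa_t w=\lambda(\pa_x w)\Delta w$ in the plane, after which the solution continues in a continuum of ways. The associated FBSDE has smooth coefficients and a continuum of strong solutions. A singularity of the same type produces a smooth Markovian FBSDE with a unique weak solution and no strong solution.
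\end{abstract}

\noindent{\bf Keywords.} Forward backward SDEs, weak formulation, four step scheme, quasilinear parabolic systems, gradient blow-up, nonuniqueness, weak solution, strong solution.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 60H30, 35K40, 35K59, 35B44

\section{Introduction}

A fully coupled forward backward SDE is usually written as
\begin{equation}\label{strong}
\left\{\begin{aligned}
X_t&=x+\int_0^t b(s,\Theta_s)ds+\int_0^t\si(s,\Theta_s)dB_s,\\
Y_t&=g(X_T)+\int_t^T f(s,\Theta_s)ds-\int_t^T Z_s\,dB_s,
\end{aligned}\right.
\end{equation}
where $\Theta=(X,Y,Z)$ takes values in $\R^d\times\R^m\times\R^{m\times d}$. Under smallness or structural conditions it can be solved by contraction (Antonelli \cite{An}, Pardoux \& Tang \cite{PT}), by continuation (Hu \& Peng \cite{HP}, Peng \& Wu \cite{PW}), or by decoupling fields (Ma, Wu, Zhang \& Zhang \cite{MWZZ}, Fromm \& Imkeller \cite{FI}, Hu, Ren \& Touzi \cite{HRT}). No such condition is needed if the data are deterministic, bounded and Lipschitz, and $\si$ is nondegenerate and free of $Z$. The four step scheme of Ma, Protter \& Yong \cite{MPY}, as extended by Delarue \cite{De}, then gives a unique strong solution for all $d$, $m$ and $T$. Weak solutions for such $\si$ are studied in Delarue \& Guatteri \cite{DG} and Ma, Zhang \& Zheng \cite{MZZ}.

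When $\si$ depends on $Z$, equation \eqref{strong} can be illposed for an algebraic reason: the relation $Z=\pa_xu\,\si(Z)$ need not determine $Z$. Wang \& Zhang \cite{WZ} removed this obstacle by integrating against $X$ in the backward equation. After a bounded drift has been removed by the Girsanov theorem, their Markovian \emph{weak FBSDE} reads
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
X_t&=x+\int_0^t\si(s,\Theta_s)dB_s,\\
Y_t&=g(X_T)+\int_t^T f(s,\Theta_s)ds-\int_t^T Z_s\,dX_s+N_T-N_t,
\end{aligned}\right.
\end{equation}
where $\si$ is symmetric and $N$ is a martingale orthogonal to $X$. One now expects $Y=u(t,X)$ and $Z=\pa_xu(t,X)$, where
\begin{equation}\label{PDE}
\pa_tu^i+\tfrac12\si^2(t,x,u,\pa_xu):\pa^2_{xx}u^i+f^i(t,x,u,\pa_xu)=0,\quad 1\le i\le m,\qquad u(T,\cdot)=g.
\end{equation}
For $m=1$, Lipschitz data and nondegenerate $\si$, they proved that a weak solution exists, and that it is unique in law provided \eqref{PDE} has a comparison principle. When $d\ge2$ they also assumed the decay condition
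\begin{equation}\label{decay}
|\pa_z\si|\le C/(1+|z|).
\end{equation}
For $m\ge2$ their result presupposes a classical solution of \eqref{PDE}, although the control problems that motivate the theory lead to $m\ge2$. This leaves a basic question. Once the algebraic obstacle is gone, does nondegeneracy give wellposedness in all dimensions, as it does when $\si$ is free of $Z$?

We answer this for every pair $(d,m)$. The following table is the content of Theorem \ref{main}.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $m=1$ & $m\ge2$, $d=1$ & $m\ge2$, $d\ge2$\\ \hline
Lipschitz data & wellposed & uniqueness can fail & uniqueness can fail\\
smooth data & wellposed & wellposed & uniqueness can fail
\end{tabular}
\end{center}
Here wellposed means that there is a strong solution which is unique among weak solutions. The positive entries need neither \eqref{decay} nor a comparison hypothesis, and they follow from classical parabolic estimates. Our contribution is on the negative side. Three phenomena occur already for
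\[
dX_t=\si(Z_t)dB_t,\qquad dY_t=Z_t\,dX_t,\qquad Y_T=g(X_T),
\]
with a \emph{scalar} function $\si\in C_b^\infty$ that is bounded away from zero.

First, for $d=2$, $m=3$ and a smooth $g$, the gradient of the solution of \eqref{PDE} blows up in finite time. Beyond that time the FBSDE has a continuum of strong solutions from every initial point (Theorem \ref{thm-blowup}). Two components suffice if $\si$ may also depend on $t$.

Second, for $d=m=3$ and a smooth $g$, the FBSDE may have a unique weak solution and no strong solution (Theorem \ref{thm-nostrong}). The examples without strong solutions in \cite{WZ} rest on the irregular coefficients of Tsirelson \cite{Ts} and Barlow \cite{Ba}. Here the coefficients are smooth, and the irregularity is created by the coupling. So weak solutions cannot be avoided even in the smooth Markovian theory.

Third, for $d=1$, $m=2$ and a Lipschitz $g$, uniqueness may fail on arbitrarily short intervals, with $Z$ bounded and $\si$ constant outside a ball (Theorem \ref{thm-line}).

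Singularities of parabolic systems have a long history. Struwe \cite{St} obtained them from quadratic lower order terms. Star\'a, John \& Mal\'y \cite{SJM} and, in the plane, Mooney \cite{Mo1} obtained them by coupling the second derivatives of different components. System \eqref{PDE} has neither feature. Closer to it are the four dimensional cone of Lawson \& Osserman \cite{LO}, a Lipschitz solution of the minimal surface system, and the solutions with unbounded gradient of linear equations with measurable coefficients, due to Safonov \cite{Sa} and, in the planar parabolic case, to Silvestre \cite{Si}. We know of no earlier example of blow-up from smooth data for \eqref{PDE} in the plane, or of nonuniqueness or failure of strong solvability for \eqref{FBSDE} with smooth nondegenerate Markovian data.

Two parts of our strategy are borrowed. From \cite{Mo1} we take the plan of solving a linear equation first and adding components until its coefficient can be read off the solution. The use of several expanding self-similar solutions to destroy uniqueness is familiar from geometric flows and fluids, see Angenent, Ilmanen \& Chopp \cite{AIC} and Jia \& \v Sver\'ak \cite{JS}. The difficulty specific to \eqref{PDE} is that all components must solve the same scalar equation. We construct one isotropic equation with three singular modes. The ratios of their gradients trace nested convex curves, and this lets us recover the point $(t,x)$ from the gradient.

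Section \ref{sect-motivation} gives some motivation and explains the mechanism. Section \ref{sect-FK} contains the definitions and the link with \eqref{PDE}. The main results are in Section \ref{sect-main}, and the counterexamples are constructed in Section \ref{sect-examples}. The Appendix proves the estimates needed in the wellposed cases.

\section{Some motivations for multidimensional weak FBSDEs}\label{sect-motivation}

This section is informal and is not used in the proofs.

\subsection{Hedging and stochastic control}
Let $X$ be the prices of $d$ assets, and suppose that $m$ large investors replicate claims $g^1(X_T),\dots,g^m(X_T)$. Investor $i$ holds the portfolio $Z^i$ and has wealth $Y^i$, so that $dY^i=Z^idX$. If the positions affect the volatility, in the spirit of the large investor model of Cvitani\'c \& Ma \cite{CM}, one arrives at \eqref{FBSDE}. Theorem \ref{thm-blowup} says that the replication prices need not be determined by the model.

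In stochastic control with controlled diffusion, the maximum principle leads to a weak FBSDE whose backward component consists of the value and the adjoint process, see \cite[Section 2.3]{WZ}. Thus $m=d+1$. Such systems have an additional Hamiltonian structure. Our results show that for $d\ge2$ smoothness and nondegeneracy alone cannot be the basis of their theory.

\subsection{The role of the dimensions}
Take $f=0$. Each $u^i$ solves a linear scalar equation, so it is H\"older continuous by the Krylov--Safonov estimate. If $\si$ depends on $z$, one needs the continuity of $\pa_xu$ as well. Scalar methods provide it when $m=1$, and also when $d=1$, because each $\pa_xu^i$ then solves a scalar equation in divergence form.

Now let $d\ge2$, and let $X$ start at the origin with a scalar volatility depending on $|X_t|/\sqrt t$. In logarithmic time, $X_t/\sqrt t$ is an ergodic diffusion. An eigenfunction of its generator with eigenvalue $-\beta$ gives a solution of the linear equation which is homogeneous of degree $2\beta$. Its gradient is unbounded if $0<\beta<\frac12$. We choose the volatility so that $\log(|X_t|/\sqrt t)$ has almost no drift on a very long interval. The diffusion then mixes slowly and has several small eigenvalues. For $d=1$ this choice is impossible, since the It\^o term in $d\log|X_t|$ has the wrong sign.

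\section{Weak solutions and the Feynman--Kac formula}\label{sect-FK}

We write $z^1,\dots,z^m$ for the rows of $z\in\R^{m\times d}$, and we identify a scalar $\si$ with $\si I_d$.

\begin{assum}\label{assum}
(i) $\si$ is symmetric and $c_0I_d\le\si\le C_0I_d$, where $c_0>0$.

(ii) $\si$ and $f$ are continuous in $t$, $|f(t,x,0,0)|\le C_0$, and $\si,f,g$ are Lipschitz continuous in $(x,y,z)$ with constant $L$.

(iii) $|g|\le C_0$.
\end{assum}

This is \cite[Assumption 4.1]{WZ} without the restriction $m=1$ and without \eqref{decay}. We call the data \emph{smooth} if they are $C^\infty$ in all variables and their derivatives in $(x,y,z)$ of every positive order are bounded.

\subsection{Definitions}

\begin{defn}
(i) A \emph{weak solution} of \eqref{FBSDE} consists of a filtered probability space with a Brownian motion $B$ and progressively measurable processes $\Theta,N$ satisfying \eqref{FBSDE}. We require that $X,Y,N$ be continuous with square integrable suprema, that $\E\int_0^T|Z_t|^2dt<\infty$, and that $N$ be a martingale orthogonal to $X$ with $N_0=0$.

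(ii) It is a \emph{strong solution} if $N=0$ and $\Theta$ is adapted to the augmented filtration of $B$.

(iii) The FBSDE is \emph{wellposed} if, for every $x$, it has a strong solution and all its weak solutions have the same law.
\end{defn}

\subsection{Nonlinear Feynman--Kac formula}

The next result is a variant of \cite[Theorem 3.9]{WZ} which allows singularities at both ends of the time interval.

\begin{thm}\label{thm-FK}
Let Assumption \ref{assum} (i), (ii) hold. Let $u$ be continuous on $[0,T]\times\R^d$ and a classical solution of \eqref{PDE} for $0<t<T$, with $|u(t,x)-g(x)|\le C\sqrt{T-t}$. Assume that for each $\delta>0$
\[
|\pa_xu|\le C_\delta,\qquad|\pa^2_{xx}u|\le C_\delta(T-t)^{-\nu}\qquad\text{on }[\delta,T)\times\R^d,
\]
where either (a) $0\le\nu<\frac12$, or (b) $\nu=\frac12$, $m=1$ and $g$ is bounded. Then $(B,\Theta,N)$ is a weak solution if and only if $N=0$, $Y_t=u(t,X_t)$, $Z_t=\pa_xu(t,X_t)$, and
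\begin{equation}\label{SDE}
X_t=x+\int_0^t\si\big(s,X_s,u(s,X_s),\pa_xu(s,X_s)\big)dB_s.
\end{equation}
\end{thm}

\begin{proof}
If $X$ solves \eqref{SDE}, It\^o's formula gives the backward equation on $[\delta,T]$. The usual BSDE estimate bounds $\E\int_\delta^T|Z_t|^2dt$ uniformly in $\delta$, so we obtain a weak solution.

Conversely, take a weak solution and set $\bar Y=u(\cdot,X)-Y$, $\bar Z=\pa_xu(\cdot,X)-Z$. By It\^o's formula and \eqref{PDE}, on $[\delta,T)$,
\[
d\bar Y_t=\phi_tdt+\bar Z_tdX_t+dN_t,\qquad|\phi_t|\le h_t(|\bar Y_t|+|\bar Z_t|),\qquad h_t:=C_\delta(T-t)^{-\nu}.
\]
In case (a), $h$ is square integrable, and the nondegeneracy of $\si$ gives
\[
\E|\bar Y_t|^2+\frac{c_0^2}2\E\int_t^T|\bar Z_s|^2ds\le C\int_t^T(1+h_s^2)\E|\bar Y_s|^2ds.
\]
Thus $\bar Y=0$ on $[\delta,T]$ by Gronwall's inequality.

In case (b), the usual estimates show that $Y_t$ and $\E[\int_t^T|Z_s|^2ds\,|\,\mathcal F_t]$ are bounded. Hence $|Y_t-g(X_t)|\le C\sqrt{T-t}$ and $|\bar Y_t|\le C\sqrt{T-t}$. Write $\phi=\alpha\bar Y+\bar Z\si\beta$ with $|\alpha|+|\beta|\le Ch$. On $[\delta,T-\e]$ the process $\beta$ is bounded, and a Girsanov transformation removes it while $N$ remains a local martingale. Therefore $|\bar Y_t|\le C\sqrt\e\exp(C\int_\delta^Th_sds)$ there, and again $\bar Y=0$.

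Since $\delta$ is arbitrary, $\bar Y=0$ on $[0,T]$. Its quadratic variation vanishes, so $\bar Z=0$ and $N=0$.
\end{proof}

A solution of the PDE with one singular point at a positive time still produces a strong solution.

\begin{lem}\label{lem-strong}
Let $t_*\in(0,T]$. Let $\lambda(t,x)$ lie between two positive constants, and let $u$ be continuous on $[0,T]\times\R^d$ with linear growth. Assume that both are smooth on $([0,T)\times\R^d)\setminus\{(t_*,0)\}$, and that there
\[
\pa_tu+\lambda\Delta u=0,\qquad\si(t,x,u,\pa_xu)=\sqrt{2\lambda}.
\]
Then for every $x$, FBSDE \eqref{FBSDE} with $f=0$ and $g=u(T,\cdot)$ has a strong solution with $Y_t=u(t,X_t)$ and $Z_t=\pa_xu(t,X_t)$.
\end{lem}

\begin{proof}
The equation $dX=\sqrt{2\lambda(t,X)}\,dB$ has a strong solution on $[0,t_*)$, which extends continuously to $t_*$. For $t<t_*$,
\[
\E[|X_{t_*}|^2|\mathcal F_t]\ge c(|X_t|^2+t_*-t),\qquad\E[|X_{t_*}|^4|\mathcal F_t]\le C(|X_t|^2+t_*-t)^2.
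\]
By the Cauchy--Schwarz inequality, $\dbP(X_{t_*}\ne0|\mathcal F_t)\ge c^2/C$. Letting $t\uparrow t_*$ we find $X_{t_*}\ne0$ a.s. So the path avoids the singular point, and the strong solution continues to $T$. By It\^o's formula, $u(t,X_t)$ is a local martingale with integrand $\pa_xu(t,X_t)$. Its supremum is square integrable by the linear growth of $u$.
\end{proof}

\section{Wellposedness for Markovian weak FBSDEs}\label{sect-main}

\begin{thm}\label{main}
Let $d,m\ge1$.

(i) FBSDE \eqref{FBSDE} is wellposed for all $T$ and all data satisfying Assumption \ref{assum} if and only if $m=1$.

(ii) It is wellposed for all $T$ and all smooth data satisfying Assumption \ref{assum} if and only if $\min(d,m)=1$.

In each of the remaining cases there are data in the stated class with two strong solutions of different laws.
\end{thm}

\subsection{The wellposed cases}

The following regularity result is proved in the Appendix.

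\begin{prop}\label{prop-PDE}
Let Assumption \ref{assum} hold. Assume that either (a) $d=1$ and $g'$ is uniformly H\"older continuous, or (b) $m=1$. Then \eqref{PDE} has a classical solution on $[0,T)\times\R^d$ with
\[
|u-g|\le C\sqrt{T-t},\qquad|\pa_xu|\le C,\qquad|\pa_{xx}^2u|\le C(T-t)^{-\nu},
\]
where $\nu<\frac12$ in case (a) and $\nu=\frac12$ in case (b).
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
For this $u$, the coefficient of \eqref{SDE} is bounded, and it is Lipschitz in $x$ on $[0,T-\e]$ for every $\e>0$. So \eqref{SDE} has a pathwise unique strong solution, and Theorem \ref{thm-FK} applies.
\end{proof}

\subsection{The illposed cases}

Let $\Sigma$ be the class of scalar functions $\si\in C_b^\infty(\R^{m\times d})$ with $\inf\si>0$. In the next three theorems $f=0$, and $g$ is Lipschitz but unbounded. They are proved in Section \ref{sect-examples}.

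\begin{thm}\label{thm-blowup}
Let $d=2$, $m=3$, $T=2$. There are $\si=\si(z)\in\Sigma$ and a smooth $g$ with the following properties.

(i) System \eqref{PDE} has a smooth solution on $(1,2]\times\R^2$, and $\|\pa_xu^1(t,\cdot)\|_\infty=c(t-1)^{-\kappa}$ for some $c,\kappa>0$.

(ii) For every $x\in\R^2$, FBSDE \eqref{FBSDE} has a family of strong solutions whose initial values $Y_0^1$ fill an interval of positive length.

The same holds for $m=2$ with a smooth scalar $\si=\si(t,z)$ lying between two positive constants.
\end{thm}

\begin{thm}\label{thm-nostrong}
Let $d=m=3$, $T=1$, $x=0$. There are $\si\in\Sigma$ and a smooth $g$ such that \eqref{FBSDE} has a weak solution, which is unique in law, and has no strong solution.
\end{thm}

\begin{thm}\label{thm-line}
Let $d=1$, $m=2$. There are $\si\in\Sigma$, constant outside a ball, and a Lipschitz $g$ such that, for all $T>0$ and $x\in\R$, FBSDE \eqref{FBSDE} has two strong solutions with bounded $Z$ and different laws of $X$.
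\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
We first make $g$ bounded in Theorems \ref{thm-blowup} and \ref{thm-line}. The solutions there are obtained from Lemma \ref{lem-strong}. The pairs $(\lambda,u)$ that we use satisfy, with common constants $\rho$ and $C$,
\[
\lambda=1,\qquad|u|\le C|x|,\qquad|\pa_xu|\le C\qquad\text{for }|x|\ge\rho.
\]
Take a smooth $\varphi(x)>0$ with $\varphi=1$ for $|x|\le2\rho$ and $\varphi=1/|x|$ for large $|x|$. Take a smooth $\chi(x)\in[0,1]$ with $\chi=1$ for $|x|\le\rho$ and $\chi=0$ for $|x|\ge2\rho$. Set
\[
\tilde\si=\chi\si+(1-\chi)\sqrt2,\qquad\tilde g=\varphi g,\qquad
\tilde f=-\frac{2z\nabla\varphi}{\varphi}+\Big(\frac{2|\nabla\varphi|^2}{\varphi^2}-\frac{\Delta\varphi}\varphi\Big)y.
\]
Then $\tilde u=\varphi u$ satisfies $\tilde\si(t,x,\pa_x\tilde u)=\sqrt{2\lambda}$ and $\pa_t\tilde u+\lambda\Delta\tilde u+\tilde f(x,\tilde u,\pa_x\tilde u)=0$. So the same processes $X$, with $Y=\tilde u(t,X)$ and $Z=\pa_x\tilde u(t,X)$, solve the new FBSDE. Since $\tilde u$ and $\pa_x\tilde u$ are bounded for $|x|\ge2\rho$, we may multiply $\tilde f$ by a smooth cutoff in $(y,z)$. The new data satisfy Assumption \ref{assum}, and they are smooth if the old ones were.

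To increase $d$, keep $\si$ scalar and let the data ignore the new coordinates. To increase $m$, add components with $g^i=f^i=0$.
\end{proof}

\section{The counterexamples}\label{sect-examples}

In the constructions we reverse time and work with $\pa_tw=\lambda\Delta w$. The singularity is placed at $(t,x)=(0,0)$.

\subsection{Three singular solutions of one linear equation}

Let $d\ge2$, $r=|x|$ and $\xi=r^2/(4|t|)$. Call a function $k$ on $[0,\infty)$ \emph{admissible} if it is smooth and positive and $k-1$ has compact support in $(0,\infty)$. With $\e=\operatorname{sgn}t$, the function $|t|^\beta W(\xi)$ solves $k(\xi)\pa_tw=\Delta w$ if and only if $\xi W''+\frac d2W'=\e k(\beta W-\xi W')$, that is,
\begin{equation}\label{SL}
(\mu W')'=\e\beta\omega W,\qquad\mu:=\xi^{d/2}e^{\e K},\quad\omega:=k\mu/\xi,\quad K(\xi):=\int_0^\xi k.
\end{equation}
Where $k=1$ this is Kummer's equation in the variable $-\e\xi$, and we use the following facts from \cite[Sections 13.2 and 13.7]{DLMF}. The solutions that are smooth at $0$ form a one dimensional space, and its nonzero elements have $W(0)\ne0$. Every other solution has $W'\sim c\xi^{-d/2}$ at $0$, with $c\neq0$. Near infinity there is a basis of solutions behaving like $\xi^\beta$ and $e^{-\e\xi}\xi^{-\beta-d/2}$, and these asymptotics may be differentiated.

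We fix admissible functions $k_-$ for $t<0$ and $k_+$ for $t>0$. For now we require only that
\begin{equation}\label{kminus}
k_-(\xi)=a/\xi\quad\text{on }[1,e^\ell],\qquad\text{where }\ell:=1000,\quad a:=\tfrac d2-1+\tfrac1\ell.
\end{equation}

\begin{lem}\label{lem-profiles}
There are $0<\beta_1<\beta_2<\beta_3<\frac12$, depending only on $k_-$ and $d$, such that for $j=1,2,3$:

(i) equation \eqref{SL} with $(\e,k,\beta)=(-1,k_-,\beta_j)$ has a solution $U_j\in C^\infty[0,\infty)$ with $U_j\sim\xi^{\beta_j}$ at infinity and with at most $j$ zeros;

(ii) equation \eqref{SL} with $(\e,k,\beta)=(1,k_+,\beta_j)$ has a unique solution $V_j\in C^\infty[0,\infty)$ with $V_j\sim\xi^{\beta_j}$ at infinity, and $V_j>0$.
\end{lem}

\begin{proof}
(i) Consider the quadratic form $\int\mu W'^2d\xi$ on $L^2(\omega\,d\xi)$. The weights are comparable with those for $k=1$, so the form domain is the radial part of a Gaussian Sobolev space on $\R^d$. It embeds compactly into $L^2(\omega\,d\xi)$, and the spectrum is discrete. An eigenfunction has finite energy, so it is smooth at $0$ because $d\ge2$. In particular the eigenvalues $0=\beta_0<\beta_1<\cdots$ are simple. An eigenfunction is also square integrable, so it is asymptotic to a nonzero multiple of $\xi^{\beta_j}$. We normalize this multiple to be $1$. By Courant's nodal theorem, $U_j$ has at most $j$ zeros.

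If $W$ is supported in $[1,e^\ell]$, then in the variable $\eta=\log\xi$ its Rayleigh quotient is
\[
\frac{\int_0^\ell e^{-\eta/\ell}\,W_\eta^2\,d\eta}{a\int_0^\ell e^{-\eta/\ell}\,W^2\,d\eta}.
\]
On the span of $\sin(i\pi\eta/\ell)$, $1\le i\le4$, this is at most $\frac ea(4\pi/\ell)^2\le16\pi^2e/\ell<\frac12$. The min-max principle gives $\beta_3<\frac12$.

(ii) By \eqref{SL}, the smooth solution with $W(0)=1$ is increasing. So it does not decay, and it is asymptotic to a positive multiple of $\xi^{\beta_j}$.
\end{proof}

We define $w=(w^1,w^2,w^3)$ and $\lambda$ by
\begin{equation}\label{w}
w^j(t,x):=\begin{cases}|t|^{\beta_j}U_j(\xi),&t<0,\\(r^2/4)^{\beta_j},&t=0,\\t^{\beta_j}V_j(\xi),&t>0,\end{cases}
\qquad
\lambda(t,x):=\begin{cases}1/k_-(\xi),&t<0,\\1,&t=0,\\1/k_+(\xi),&t>0.\end{cases}
\end{equation}
The function $w$ is continuous. Near a point $(0,x)$ with $x\ne0$ we have $\lambda=1$, and $w$ solves the heat equation on both sides of $\{t=0\}$, hence also across it. So $w$ and $\lambda$ are smooth away from $(0,0)$, and $\pa_tw=\lambda\Delta w$ there. By homogeneity,
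\begin{equation}\label{wbound}
|\pa_x^nw^j|\le C_n(r^2+|t|)^{\beta_j-n/2},\qquad n\ge0.
\end{equation}
Put $p:=\pa_rw\in\R^3$ and $\kappa_j:=\frac12-\beta_j$. Then $\kappa_1>\kappa_2>\kappa_3>0$ and
\begin{equation}\label{scaling}
\pa_xw^j=p^j\,x/|x|,\qquad p^j(c^2t,cr)=c^{-2\kappa_j}p^j(t,r)\quad\text{for }c>0.
\end{equation}
The next lemma is the key to the construction.

\begin{lem}\label{lem-convex}
On $\R\times(0,\infty)$ we have $p^1>0$ and $\pa_r(p^2/p^1)\ne0$, and the map $(t,r)\mapsto(p^2/p^1,p^3/p^1)$ is an injective immersion.
\end{lem}

\begin{proof}
\emph{Step 1.} We show that for each $t$, the curve $r\mapsto(p^2/p^1,p^3/p^1)$ is a regularly parametrized graph over the first axis with nowhere vanishing curvature. For $t=0$ this is clear, since the two ratios are positive multiples of different positive powers of $r$.

For $t\ne0$ we use the Wronskian identities of Crum \cite{Cr}. Let $W_j$ be $U_j$ or $V_j$, according to the sign of $t$, and set
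\[
G_j:=\mu W_j',\qquad R_j:=\beta_jW_jG_1-\beta_1W_1G_j,\qquad
S:=\frac{(\beta_3-\beta_1)R_2G_3-(\beta_2-\beta_1)R_3G_2}{G_1}.
\]
From \eqref{SL} we get, wherever the denominators do not vanish,
\begin{gather}
G_j'=\e\beta_j\omega W_j,\qquad R_j'=(\beta_j-\beta_1)\frac{G_1G_j}\mu,\qquad S'=\e(\beta_3-\beta_2)\frac{\omega R_2R_3}{G_1^2},\label{crum1}\\
\Big(\frac{G_j}{G_1}\Big)'=\frac{\e\omega R_j}{G_1^2},\qquad\Big(\frac{R_3}{R_2}\Big)'=\frac{G_1^2S}{\mu R_2^2}.\label{crum2}
\end{gather}
Since $W_j'(0)=2\e\beta_jW_j(0)/d\ne0$, the ratios $G_j/G_1$ are bounded near $0$. Hence $G_j,R_j,S$ tend to $0$ as $\xi\to0$.

If $\e=1$, then $W_j>0$, and \eqref{crum1} shows in turn that $G_j$, then $R_2,R_3$, and then $S$ are positive.

If $\e=-1$, these functions also tend to $0$ at infinity, because $\mu$ decays exponentially. By Rolle's theorem, each has fewer zeros in $(0,\infty)$ than its derivative. So $G_j$ has at most $j-1$ zeros. In particular $G_1$ has none, and it is positive by its behavior at infinity. Next, $R_2$ has no zero and $R_3$ has at most one. Finally, $S$ has no zero.

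In both cases $G_1>0$, $R_2\ne0$ and $S\ne0$. For fixed $t$, the ratio $p^j/p^1$ is a positive multiple of $G_j/G_1$. The claim now follows from \eqref{crum2}.

\emph{Step 2.} Fix $(t_0,r_0)$ and take the tangent line to the curve at this point. By Step 1 it gives a vector $c\in\R^3$ such that $q:=r^{d-1}c\cdot p$ satisfies
\[
q(t_0,r)>0\ \text{ for }r\ne r_0,\qquad q=\pa_rq=0<\pa^2_{rr}q\ \text{ at }(t_0,r_0).
\]
On $\R\times(0,\infty)$ we have
\[
\pa_tq=r^{d-1}\pa_r(\lambda r^{1-d}\pa_rq).
\]
This equation has no zero order term, and its coefficients are bounded for $r\ge\delta>0$. By \eqref{wbound}, $q$ has polynomial growth in $r$ and tends to $0$ as $r\to0$, uniformly in $t$. The maximum principle on $\{r\ge\delta\}$, with $\delta\to0$, gives $q\ge0$ for $t\ge t_0$. The strong maximum principle then gives $q>0$ for $t>t_0$. So no other point $(t,r)$ with $t\ge t_0$ is mapped to the tangent line, which proves injectivity.

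At $(t_0,r_0)$ we have $\pa_tq=\lambda\pa^2_{rr}q>0$. Thus the $t$-derivative of the map is transversal to the curve, and the map is an immersion.
\end{proof}

\subsection{A family of continuations}

Let $d=2$ and $k_+=1+s\psi$, where $|s|$ is small and $\psi\ge0$ is smooth, with $\int\psi=1$ and with support a compact interval $J\subset(0,\infty)$. We write $w_s,\lambda_s,p_s$ for the resulting functions. They depend smoothly on $s$ for $t>0$ and do not depend on $s$ for $t\le0$. To make all of them solve one nonlinear system, the gradient has to detect $s$ wherever $\lambda_s$ depends on $s$.

\begin{lem}\label{lem-transversal}
One can choose $\psi$ so that, at $s=0$ and for $t>0$:

(i) $\pa_sw^1_s<0$ everywhere;

(ii) for $\xi\in J$, the vectors $\pa_tp_s,\pa_rp_s,\pa_sp_s$ are linearly independent in $\R^3$;

(iii) for $\xi\in J$, the vectors $\pa_r(p_s^1,p_s^2)$ and $\pa_s(p_s^1,p_s^2)$ are linearly independent in $\R^2$.
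\end{lem}

\begin{proof}
\emph{Step 1.} Fix $j$ and drop it from the notation. Let $V$ be the profile at $s=0$ and $\dot V$ its derivative in $s$. We divide both by $V(0)$, which affects neither signs nor logarithmic derivatives. Put $Q=\xi V'$ and $\dot Q=\xi\dot V'$. Then $Q'=\beta V-Q$, so $(e^\xi Q')'=\beta e^\xi V'>0$ and $Q'>0$. Differentiating the equation in $s$ gives
\[
(\xi\dot V')'+\xi\dot V'-\beta\dot V=\psi Q',
\]
where $\dot V$ is smooth at $0$ and is $o(\xi^\beta)$ at infinity.

The decaying solution of the homogeneous equation is $V^*:=\Gamma(1+\beta)e^{-\xi}\,\mathrm U(1+\beta,1,\xi)>0$, where $\mathrm U$ is Tricomi's function. As $\xi\to0$, by \cite[Section 13.2]{DLMF},
\begin{equation}\label{expansion}
\begin{aligned}
V&=1+\beta\xi+\tfrac14\beta(\beta-1)\xi^2+O(\xi^3),\\
V^*&=-\log\xi-\frac{\Gamma'(1+\beta)}{\Gamma(1+\beta)}-2c_E+O(\xi|\log\xi|),
\end{aligned}
\end{equation}
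where $c_E$ is Euler's constant. The Wronskian is therefore $\xi e^\xi(V'V^*-VV^{*\prime})=1$, and variation of constants gives
\[
\dot V(\xi)=-V(\xi)\int_\xi^\infty e^\eta V^*Q'\psi\,d\eta-V^*(\xi)\int_0^\xi e^\eta VQ'\psi\,d\eta<0.
\]
This proves (i). Put $n:=\xi Q'/Q$, $b:=-e^\xi V^*Q'$, and $\Psi(\xi):=\int_0^\xi\psi\in[0,1]$. Differentiate the last formula and use the Wronskian. As $J$ shrinks to a point $\xi_0$, we obtain
\begin{equation}\label{Qdot}
\frac{\dot Q}Q(\xi)=b(\xi_0)+\Psi(\xi)\frac{n(\xi_0)}{\xi_0}+o(1),\qquad\text{uniformly for }\xi\in J.
\end{equation}

\emph{Step 2.} Up to a constant factor, $p^j=t^{-\kappa_j}\xi^{-1/2}Q_j(\xi)$. The derivatives of $(\log p^j)_{j=1,2,3}$ with respect to $\log t$, $\log\xi$ and $s$ are thus $\boldsymbol\beta-\frac12\one$, $\mathbf n-\frac12\one$ and $(\dot Q_j/Q_j)_j$, where bold letters denote vectors indexed by $j$ and $\one=(1,1,1)$. In view of \eqref{Qdot}, consider the matrix with columns
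\[
\boldsymbol\beta-\tfrac12\one,\qquad\mathbf n-\tfrac12\one,\qquad\mathbf b+\Psi\,\mathbf n/\xi_0,
\]
evaluated at $\xi_0$. It suffices to find $\xi_0$ such that, for all $\Psi\in[0,1]$, its determinant is nonzero, and so is the minor formed by the first two rows and the last two columns.

By \eqref{expansion}, as $\xi_0\to0$,
\[
\mathbf n=\one+\tfrac12\xi_0(\boldsymbol\beta-\one)+O(\xi_0^2),\qquad
\mathbf b=(\log\xi_0+2c_E)\boldsymbol\beta+\mathbf h+O(\xi_0|\log\xi_0|),
\]
where $h_j=h(\beta_j)$ and
\[
h(\beta):=\beta\,\frac{\Gamma'(1+\beta)}{\Gamma(1+\beta)}=-c_E\beta+\sum_{i\ge1}\frac{\beta^2}{i(i+\beta)}.
\]
Let $\Pi$ be the plane spanned by $\one$ and $\boldsymbol\beta$. The first column lies in $\Pi$. The second is within $O(\xi_0^2)$ of $\Pi$ and tends to $\frac12\one$. The third is $\mathbf h+o(1)$ plus an element of $\Pi$ of size $O(1/\xi_0)$. So the determinant tends to $\frac12\det(\boldsymbol\beta,\one,\mathbf h)$, uniformly in $\Psi$. This limit is nonzero because $h$ is strictly convex.

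In the minor, the term containing $\Psi$ equals $\Psi(n_1-n_2)/(2\xi_0)=O(1)$. Hence the minor is $\frac12(\beta_2-\beta_1)\log\xi_0+O(1)$. We first choose $\xi_0$ small, and then $J$ close to $\{\xi_0\}$.
\end{proof}

\subsection{Blow-up and nonuniqueness}

We use an elementary extension lemma to express $\lambda_s$ through the gradient.

\begin{lem}\label{lem-extension}
Let $I$ be an open interval and $I_0\subset I$ a compact interval. Let $\gamma_s:I\to\R^2$ and $\phi_s:I\to\R$ be smooth in $(s,\tau)$ near $\{0\}\times I_0$, with $\phi_s=0$ outside $I_0$. Assume that $\gamma_s\to\gamma_0$ uniformly as $s\to0$, and that $\gamma_0$ is an injective immersion which avoids $0$ and tends to $0$ at both ends of $I$. Assume also that either

(a) $\gamma_s$ and $\phi_s$ do not depend on $s$ near $I_0$, or

(b) $\pa_s\gamma_s$ and $\pa_\tau\gamma_s$ are linearly independent on $\{0\}\times I_0$.

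\noindent Then there is $\Lambda\in C_c^\infty(\R^2)$, supported in any prescribed neighborhood of $\gamma_0(I_0)$, such that $\Lambda\circ\gamma_s=\phi_s$ on $I$ for all small $s$.
\end{lem}

\begin{proof}
In case (b), the map $(s,\tau)\mapsto\gamma_s(\tau)$ is a diffeomorphism from $(-s_1,s_1)\times I_1$ onto an open set, for some $s_1>0$ and some open interval $I_1\supset I_0$. Take $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and $\delta<s_1$. Define $\Lambda(\gamma_s(\tau))=\zeta(s/\delta)\phi_s(\tau)$ on that open set and $\Lambda=0$ elsewhere. The support of $\Lambda$ is within $C\delta$ of $\gamma_0(I_0)$, and $\gamma_0(I_0)$ has positive distance from $\gamma_0(I\setminus I_1)$. For small $\delta$ and $s$, the support therefore misses $\gamma_s(I\setminus I_1)$. In case (a), argue in the same way with the diffeomorphism $(s,\tau)\mapsto\gamma_0(\tau)+s\gamma_0'(\tau)^\perp$.
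\end{proof}

\begin{prop}\label{prop-feedback}
Let either $d\ge2$ and $k_+=1$, or $d=2$ and $k_+=1+s\psi$ with $\psi$ from Lemma \ref{lem-transversal}. There are $\si\in\Sigma$ on $\R^{3\times d}$, and a smooth $\bar\si$ on $[-1,1]\times\R^{2\times d}$ lying between two positive constants, such that for all small $s$
\[
\si(\pa_xw_s)=\bar\si(t,\pa_xw^1_s,\pa_xw^2_s)=\sqrt{2\lambda_s},\qquad|t|\le1,\quad(t,x)\ne(0,0).
\]
\end{prop}

\begin{proof}
\emph{Three components.} Let $\theta_j:=\kappa_j/\kappa_1$, so that $\theta_2,\theta_3\in(0,1)$. On $\{p^1>0\}$ define
\[
\iota(p):=\big(p^2(p^1)^{-\theta_2},\,p^3(p^1)^{-\theta_3}\big).
\]
This is a submersion whose fibers are the orbits of the scaling in \eqref{scaling}. Hence
\[
\iota(p_s(t,r))=\gamma_s(\tau),\qquad\log\lambda_s=\phi_s(\tau),\qquad\text{where }\tau:=t/r^2\in\R.
\]
We check the hypotheses of Lemma \ref{lem-extension}.

If $\gamma_0(\tau)=\gamma_0(\tau')$, then $p_0(\tau,1)=p_0(c^2\tau',c)$ for some $c>0$, and $\tau=\tau'$ by Lemma \ref{lem-convex}. The kernel of $d\iota$ is spanned by $2t\pa_tp+r\pa_rp$, so the same lemma shows that $\gamma_0$ is an immersion. If $\gamma_0(\tau)=0$, then $p^2=p^3=0$ on the whole curve $t=\tau r^2$, which again contradicts Lemma \ref{lem-convex}. As $r\to0$ we have $p^j(\pm1,r)\sim c_jr$ with $c_1>0$. Since $\theta_2,\theta_3<1$, it follows that $\gamma_0(\tau)\to0$ as $\tau\to\pm\infty$. Finally, $\gamma_s\to\gamma_0$ uniformly, because $V_j$ changes by a factor $1+O(s)$ to the left of $J$ and by $O(s)V_j^*$ to the right of $J$.

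Split $\phi_s$ into its parts on $\{\tau<0\}$ and $\{\tau>0\}$. The first falls under case (a). The second either vanishes or, by Lemma \ref{lem-transversal} (ii), falls under case (b). Adding the two extensions, we get $\Lambda\in C_c^\infty(\R^2)$ with $\Lambda(\iota(p_s))=\log\lambda_s$.

By \eqref{scaling}, there is $\delta>0$ such that $p_s^1\ge\delta$ whenever $|t|\le1$ and $\lambda_s\ne1$. Let $\chi$ be smooth, with $\chi=0$ on $[0,\delta/2]$ and $\chi=1$ on $[\delta,\infty)$. Let $\chi_0$ be a compactly supported smooth function equal to $1$ on a sufficiently large ball. With $e:=z^1/|z^1|$ and $\zeta_j:=z^j|z^1|^{-\theta_j}$, set
\[
\si(z):=\sqrt2\exp\Big(\tfrac12\chi(|z^1|)\,\chi_0(\zeta_2,\zeta_3)\,\Lambda(e\cdot\zeta_2,e\cdot\zeta_3)\Big).
\]
On the support of the exponent, $|z^1|\ge\delta/2$ and $\zeta_2,\zeta_3$ are bounded, so all derivatives of $e,\zeta_2,\zeta_3$ are bounded there. Thus $\si\in\Sigma$. The identity $\si(\pa_xw_s)=\sqrt{2\lambda_s}$ follows from \eqref{scaling} for $x\ne0$. For $x=0$ both sides equal $\sqrt2$.

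\emph{Two components.} Apply Lemma \ref{lem-extension} separately to the curves $r\mapsto(p_s^1,p_s^2)(\pm1,r)$, $r\in(0,\infty)$, and the functions $\log\lambda_s(\pm1,\cdot)$. The hypotheses hold by \eqref{wbound}, Lemma \ref{lem-convex} and Lemma \ref{lem-transversal} (iii). We get $\Lambda_\pm\in C_c^\infty((0,\infty)\times\R)$. For $\pm t>0$, with $\zeta_j:=|t|^{\kappa_j}z^j$, set
\[
\bar\si(t,z):=\sqrt2\exp\Big(\tfrac12\chi_0(\zeta_1,\zeta_2)\,\Lambda_\pm(|\zeta_1|,e\cdot\zeta_2)\Big).
\]
This function equals $\sqrt2$ when $|t|^{\kappa_1}|z^1|$ is small, so it extends smoothly across $t=0$. Its $z$-derivatives are bounded for $|t|\le1$ because $\kappa_j>0$. The required identity follows from \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Take $d=2$, $k_+=1+s\psi$, and $\si$ from Proposition \ref{prop-feedback}. Put $u_s(t,x):=w_s(1-t,x)$. For $t\ge1$ this function does not depend on $s$, and $g:=u_s(2,\cdot)$ is smooth by \eqref{wbound}. Assertion (i), with $\kappa=\kappa_1$, follows from \eqref{scaling}.

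For each small $s$, Lemma \ref{lem-strong} with $t_*=1$ gives a strong solution of the same FBSDE with $Y_0^1=w_s^1(1,x)$. By Lemma \ref{lem-transversal} (i), these values fill an interval of positive length.

For $m=2$, use $\bar\si(1-t,z)$ and the first two components of $u_s$.
\end{proof}

\begin{rem}\label{rem-hopf}
We have not imposed \eqref{decay} in Theorem \ref{thm-blowup}. That condition does not restore the four step scheme, at least for $d=4$ and $m=3$, where a cone of Lawson--Osserman type can form from smooth data. Indeed, let $H^i(x)=x\cdot S_ix$ be the components of the Hopf map on $\R^4=\mathbb C^2$. They are harmonic, $S_i^2=I$, and $|H|=|x|^2$. For $t<0$ put $w=H(x)(|x|^2-t)^{-1/2}$ and $y=x(|x|^2-t)^{-1/2}$. Since $w$ is invariant under $x\mapsto e^{\mathrm i\theta}x$, we have $\pa^2_{xx}w(\mathrm ix,\mathrm ix)=\pa_xw\,x$, and a computation gives
\[
\pa_tw=\Delta w+\frac{17-6|y|^2}{4-2|y|^2}\,\pa^2_{xx}w(\mathrm iy,\mathrm iy),\qquad\sum_iS_i\nabla w^i=(6-|y|^2)y.
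\]
As $|y|\le1$, the second identity expresses $y$ as a smooth function of the bounded matrix $\pa_xw$. So the diffusion matrix is a smooth function of $\pa_xw$, which can be taken constant outside a ball. The limit $w(0,x)=H(x)/|x|$ is not $C^1$.
\end{rem}

\subsection{A smooth FBSDE without strong solution}

We now start the forward process at the singular point. We also use the freedom left in $k_-$ to make nearby trajectories driven by the same noise separate quickly. The link between such instability and the two point motion is classical for stochastic flows, see Baxendale \cite{Bx}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{thm-nostrong}]
\emph{Step 1.} Let $d=3$, $k_+=1$, and $\hat\si(x):=(2/k_-(|x|^2/4))^{1/2}$. Condition \eqref{kminus} concerns only $|x|\ge2$. For a large integer $n$, we may therefore choose $k_-$ so that
\[
\hat\si(x)=2+\sin(n|x|)\qquad\text{for }1\le|x|\le\tfrac32.
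\]
We do this in such a way that $\hat\si$ lies between two positive constants and equals $\sqrt2$ outside a ball of radius $\rho$, all independent of $n$. Below, $C$ does not depend on $n$.

Take $\si$ from Proposition \ref{prop-feedback}, $u(t,x):=w(-t,x)$, and $g:=u(1,\cdot)$. By \eqref{wbound}, Theorem \ref{thm-FK} applies with $\nu=0$. So the FBSDE is equivalent to
\begin{equation}\label{selfsimilar}
X_t=\int_0^t\hat\si(X_s/\sqrt s)\,dB_s,\qquad0\le t\le1.
\end{equation}

\emph{Step 2.} Under the change of variables $\hat X_\tau=e^{-\tau/2}X_{e^\tau}$, equation \eqref{selfsimilar} becomes
\begin{equation}\label{ergodic}
d\hat X_\tau=-\tfrac12\hat X_\tau d\tau+\hat\si(\hat X_\tau)dW_\tau,\qquad\text{where }B_t=\int_{-\infty}^{\log t}e^{\tau/2}dW_\tau.
\end{equation}
This diffusion is nondegenerate and has smooth Lipschitz coefficients. It has an invariant probability measure $\varpi$, with density proportional to $(k_-e^{-K})(|x|^2/4)$. Its transition laws converge to $\varpi$, locally uniformly in the starting point, see \cite[Chapter 4]{Kh}.

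The stationary solution of \eqref{ergodic} on $(-\infty,0]$ gives a weak solution of \eqref{selfsimilar}. Conversely, any solution of \eqref{selfsimilar} has $\sup_{\tau\le0}\E|\hat X_\tau|^2\le C$. Sending the starting time to $-\infty$, we see that $\hat X_\tau$ has law $\varpi$ for every $\tau$. So the weak solution is unique in law.

\emph{Step 3.} Let $\hat X,\hat X'$ solve \eqref{ergodic} for $\tau\ge0$ with the same $W$, where $\hat X_0$ has law $\varpi$ and $\hat X_0'=\hat X_0+(1,0,0)$. Put
\[
D:=\hat X-\hat X',\qquad e:=\frac D{|D|},\qquad h:=\frac{\hat\si(\hat X)-\hat\si(\hat X')}{|D|},\qquad v:=e\cdot\hat X.
\]
Since $\hat\si$ is Lipschitz, $h$ is bounded and $D$ never vanishes. Writing $\hat\si$ for $\hat\si(\hat X)$, It\^o's formula in dimension three gives
\begin{align*}
d\log|D|&=h\,e\cdot dW+\tfrac12(h^2-1)d\tau,\\
de&=h(I-e\otimes e)dW-h^2e\,d\tau,\\
dv&=\big[\hat\si e+h(\hat X-ve)\big]\cdot dW+\big[2h\hat\si-(h^2+\tfrac12)v\big]d\tau.
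\end{align*}
For a process $F$ write $\overline\E F:=\limsup_{M\to\infty}\frac1M\int_0^M\E F_\tau d\tau$. The second moments of $D$ are bounded, so the first equation gives
\begin{equation}\label{hbound}
\overline\E h^2\le1.
\end{equation}

Next we show that $v$ is seldom small. Since $e\perp\hat X-ve$, we have $d\langle v\rangle\ge\hat\si^2d\tau$. If $|\hat X|\ge2\rho$ and $h\ne0$, then $|\hat X'|\le\rho$, so $|D|\ge|\hat X|/2$ and $|hv|\le C$. Hence the drift of $v$ is always bounded by $C(1+h^2+|\hat X|)$. Apply the It\^o--Tanaka formula to $\varphi(v)$, where $\varphi$ is even and $\varphi''=\one_{[-\delta,\delta]}$. Since $|\varphi'|\le\delta$, we obtain from \eqref{hbound} that
\begin{equation}\label{occupation}
\overline\E\,\one_{\{|v|\le\delta\}}\le C\delta.
\end{equation}

\emph{Step 4.} Suppose that \eqref{selfsimilar} has a strong solution. By the theorem of Cherny \cite{Ch}, strong existence and uniqueness in law imply pathwise uniqueness.

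The time averages of the laws of $(\hat X,\hat X')$ are tight, and each limit point is an invariant measure of this Feller process. The corresponding stationary pair on $(-\infty,0]$ gives two solutions of \eqref{selfsimilar} with the same Brownian motion. By pathwise uniqueness, the limit point is carried by the diagonal. Thus
\begin{equation}\label{diagonal}
\overline\E\,\one_{\{|D|\ge\e\}}=0\qquad\text{for every }\e>0.
\end{equation}

Let $A:=\{x:1\le|x|\le\frac32,\ |\cos(n|x|)|\ge\frac12\}$. By the formula for the invariant density, $\varpi(A)\ge c_1>0$ for all large $n$, with $c_1$ independent of $n$. Fix $\delta$ so that the right side of \eqref{occupation} equals $c_1/2$. If $\hat X\in A$ and $|v|>\delta$, then $|\nabla\hat\si(\hat X)\cdot e|\ge n\delta/3$. If moreover $|D|<\e$, with $\e$ small depending on $n$, then $|h|\ge n\delta/4$. Now \eqref{occupation} and \eqref{diagonal} give
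\[
\overline\E h^2\ge\frac{c_1}2\Big(\frac{n\delta}4\Big)^2.
\]
For large $n$ this contradicts \eqref{hbound}.
\end{proof}

\subsection{Lipschitz data on the line}

For $d=1$ singularities do not form, but a singularity of $g$ may be resolved in two ways. We identify $\R^2$ with $\mathbb C$ and use spiraling self-similar solutions, as Mooney \cite{Mo2} did for linear equations with complex coefficients. One solution will be the heat flow, whose gradient avoids a small disc. The gradient of the other passes through that disc, where we make the diffusion large.

\begin{proof}[Proof of Theorem \ref{thm-line}]
Let $t>0$ and $\rho=x/\sqrt t$. Suppose that $P,\Phi:\R\to\mathbb C$ solve
\begin{equation}\label{spiral}
\lambda(|P|)P'=\Phi,\qquad\Phi'=\tfrac12(\mathrm iP-\rho P').
\end{equation}
Then $U:=(2\Phi+\rho P)/(1+\mathrm i)$ satisfies $U'=P$, and $w:=t^{(1+\mathrm i)/2}U(\rho)$ solves
\begin{equation}\label{linePDE}
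\pa_tw=\lambda(|\pa_xw|)\pa^2_{xx}w,\qquad\text{with }\pa_xw=t^{\mathrm i/2}P(\rho).
\end{equation}

\emph{Step 1.} For $\lambda=1$, system \eqref{spiral} is the linear equation $P''+\frac\rho2P'=\frac{\mathrm i}2P$. Its solutions satisfy
\begin{equation}\label{modulus}
\big(e^{\rho^2/4}(|P|^2)'\big)'=2e^{\rho^2/4}|P'|^2\ge0.
\end{equation}
A basis of solutions is $H(\rho),H(-\rho)$, where
\[
H(\rho):=\frac1{\sqrt{4\pi}}\int_0^\infty y^{\mathrm i}e^{-(y-\rho)^2/4}dy.
\]
The functions $H,H'$ are bounded, $H(-\infty)=0$, and $H(\rho)-\rho^{\mathrm i}\to0$ as $\rho\to\infty$. Moreover $H$ has no zero, since \eqref{modulus} would force it to vanish identically to the left of a zero.

Put $F(b):=e^{b^2/4}H(b)$. For a constant $c_*\ne0$ coming from the Wronskian, the solution with $P(b)=0$ and $P'(b)=1$ is
\begin{equation}\label{Pb}
c_*\big[F(-b)H(\rho)-F(b)H(-\rho)\big].
\end{equation}
As $b\to\infty$ we have $(F'/F)(b)=b/2+O(1)$. The substitution $y\mapsto2y/b$ in
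\[
F(-b)=\frac1{\sqrt{4\pi}}\int_0^\infty y^{\mathrm i}e^{-y^2/4-by/2}dy
\]
and in the corresponding formula for $F'(-b)$ gives $(F'/F)(-b)\sim(1+\mathrm i)/b$. Since $1$ and $1+\mathrm i$ are independent over $\R$, the map $(b_-,b_+)\mapsto F(-b_+)/F(b_-)$ has rank two when $b_-<b_+$ are large. So its image contains an open set, whereas the curve $\rho\mapsto H(-\rho)/H(\rho)$ has measure zero. We can therefore fix $b_-<b_+$ such that
\begin{equation}\label{avoid}
\inf_{\rho\in\R}\big|F(-b_+)H(\rho)-F(b_-)H(-\rho)\big|>0.
\end{equation}
Here we also used that this modulus has positive limits at $\pm\infty$.

\emph{Step 2.} Take an even $h\in C_c^\infty(-1,1)$ with $h\ge0$, $h(0)>0$ and $\int h=b_+-b_-$. For $\delta>0$ set
\[
\lambda(r):=1+\delta^{-1}h(r/\delta).
\]
With $P=\delta\tilde P$ and a new independent variable $\tau$, system \eqref{spiral} becomes
\[
\frac{d\tilde P}{d\tau}=\Phi,\qquad\frac{d\rho}{d\tau}=\delta+h(|\tilde P|),\qquad
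\frac{d\Phi}{d\tau}=\frac\delta2\Big[\mathrm i\big(\delta+h(|\tilde P|)\big)\tilde P-\rho\Phi\Big].
\]
We solve it on $[-2,2]$ with $(\tilde P,\rho,\Phi)(0)=(0,\frac12(b_-+b_+),1)$. For $\delta=0$ the solution has $\Phi=1$, $\tilde P=\tau$ and $\rho(\pm2)=b_\pm$. By continuous dependence, at $\tau=\pm2$ we have $|P|>\delta$ and $\pm(|P|^2)'>0$ for small $\delta$, and $(\rho,P,P')\to(b_\pm,0,1)$ as $\delta\to0$.

Continue $P$ beyond these two points by the linear equation. By \eqref{modulus}, $|P|$ stays above $\delta$, so we obtain a smooth solution of \eqref{spiral} on $\R$. It satisfies $P=c_\pm|\rho|^{\mathrm i}+o(1)$ as $\rho\to\pm\infty$. By \eqref{Pb},
\begin{equation}\label{cpm}
c_+\to c_*F(-b_+),\qquad c_-\to-c_*F(b_-)\qquad\text{as }\delta\to0.
\end{equation}

\emph{Step 3.} The resulting solution $w$ of \eqref{linePDE} has bounded gradient. Its initial value is the Lipschitz function
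\[
g(x)=\frac{c_\pm}{1+\mathrm i}\,x|x|^{\mathrm i}\qquad\text{for }\pm x>0.
\]
The solution $w_0$ of the heat equation with initial value $g$ has $|\pa_xw_0|=|c_+H(\rho)+c_-H(-\rho)|$. By \eqref{avoid} and \eqref{cpm}, this exceeds $\delta$ everywhere if $\delta$ is small. For such $\delta$, the function $w_0$ also solves \eqref{linePDE}.

Let $\si(z):=\sqrt{2\lambda(|z|)}$, and apply Lemma \ref{lem-strong} with $t_*=T$ to $w_0(T-t,x)$ and to $w(T-t,x)$. In the first solution $X=x+\sqrt2B$. In the second, the volatility exceeds $\sqrt2$ on a nonempty open subset of $(0,T)\times\R$. A Brownian motion visits this set with positive probability, so the two laws of $X$ are different.
\end{proof}

\begin{rem}
Two questions about smaller classes of coefficients are not settled here. We do not know whether Theorem \ref{thm-blowup} holds for $m=2$ with $\si$ independent of $t$. Nor do we know whether uniqueness can fail when the data are smooth and also satisfy \eqref{decay}; Remark \ref{rem-hopf} shows only the loss of classical solutions.
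\end{rem}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop-PDE}}

We use the following known results for uniformly parabolic scalar equations. The estimates in (A1)--(A4) require no regularity of the coefficients in $t$.

\begin{itemize}
\item[(A1)] Solutions of linear equations in nondivergence form, with bounded measurable coefficients and bounded right side, satisfy an interior H\"older estimate (Krylov \& Safonov \cite{KS}).
\item[(A2)] For a classical solution of \eqref{PDE} with $m=1$, an interior H\"older norm of $\pa_xu$ is bounded in terms of the ellipticity, the Lipschitz constant of $\si$, and the bounds of $u$, $\pa_xu$ and $f$ \cite[Chapter VI, Theorem 1.1]{LSU}.
\item[(A3)] If $\pa_tv+\pa_x(a\pa_xv+F)=0$ on $[0,T]\times\R$ and $v(T,\cdot)\in C^{\alpha_0}$, then for some $\alpha\in(0,\alpha_0)$ we have $\|v\|_{C^{\alpha/2,\alpha}}\le C(\|v\|_\infty+\|F\|_\infty+\|v(T,\cdot)\|_{C^{\alpha_0}})$ \cite[Chapter III, Theorem 10.1]{LSU}.
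\item[(A4)] If the coefficients and the right side of a linear equation in nondivergence form are $C^\alpha$ in $x$, uniformly in $t$, then the interior Schauder estimate holds for the $C^\alpha$ norm of $\pa^2_{xx}u$ in $x$ (Brandt \cite{Br}, Lieberman \cite{Li}).
\item[(A5)] If $m=1$, Assumption \ref{assum} and \eqref{decay} hold, and the data are smooth with all derivatives bounded, then \eqref{PDE} has a solution in $C_b^{1,2}$ \cite[Theorem 4.2]{WZ}.
\end{itemize}

\emph{Step 1.} Compose $\si$ and $f$ with the projections of $y$ and of $z$ onto balls of radius $n$, and mollify all data in all variables. The resulting $\si_n,f_n,g_n$ belong to $C_b^\infty$ and converge locally uniformly. They satisfy Assumption \ref{assum} with uniform constants, and \eqref{decay} with a constant depending on $n$.

In case (b), let $u_n$ be the solution given by (A5). In case (a), set $u_n=g_n$ for $t\ge T$ and solve
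\[
\pa_tu_n+a_n\pa^2_{xx}u_n+f_n(t,x,u_n,\pa_xu_n)=0,\qquad a_n(t,x):=\tfrac12\si_n^2\big(t,x,(u_n,\pa_xu_n)(t+\tfrac1n,x)\big).
\]
On each successive interval of length $1/n$ the coefficient $a_n$ is known. So this is a semilinear system, and it has a classical solution with bounded $x$-derivatives of all orders.

In both cases, the BSDE representation of $u_n$ gives
\begin{equation}\label{basic}
|u_n|\le C,\qquad|u_n-g_n|\le C\sqrt{T-t}.
\end{equation}
Here and below, constants do not depend on $n$.

\emph{Step 2.} Consider case (a). Each $\pa_xu_n^i$ solves the equation in (A3) with $a=a_n$ and $\|F\|_\infty\le C(1+\|\pa_xu_n\|_\infty)$. The interpolation inequality $\|\pa_xu_n\|_\infty\le\e\|\pa_xu_n\|_{C^{\alpha/2,\alpha}}+C_\e\|u_n\|_\infty$ then gives $\|\pa_xu_n\|_{C^{\alpha/2,\alpha}}\le C$.

Fix $(t_0,x_0)$, put $r=\sqrt{T-t_0}$, and let $l$ be the tangent line of $g_n$ at $x_0$. By the linear Feynman--Kac formula, $|u_n-l|\le Cr^{1+\alpha}$ for $t\ge t_0$ and $|x-x_0|\le r$. Applying (A4) to $u_n-l$ at scale $r$, we get $|\pa^2_{xx}u_n(t_0,x_0)|\le Cr^{\alpha-1}$. This is the required bound with $\nu=(1-\alpha)/2$.

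\emph{Step 3.} Consider case (b), and write $u=u_n$. By (A1) and \eqref{basic}, $|u(t,x)-u(t,x')|\le C|x-x'|^\alpha$ for some $\alpha\in(0,1)$. We improve this to a Lipschitz bound by the method of Ishii \& Lions \cite{IL}.

Let $\phi(r)=r-r^{1+\alpha}$, and let $r_0$ be so small that $\phi'\ge\frac12$ on $[0,r_0]$. Take $M\ge\max(1,2L)$ with $M\phi(r_0)\ge2\sup_n\|u_n\|_\infty$. Suppose that $u(t,x)-u(t,x')-M\phi(|x-x'|)$ has a positive supremum over $\{|x-x'|\le r_0\}$. Subtract $\e|x|^2$ and take a maximum point. For small $\e$ it has $t<T$ and $r:=|x-x'|<r_0$. As $\e\to0$ with $n$ fixed, $r$ stays away from $0$ and $\pa_xu(t,x)-\pa_xu(t,x')\to0$. So the values $\si,\si'$ and $f,f'$ of the coefficients at the two points differ by at most $Cr^\alpha+o(1)$.

With $e=(x-x')/r$ and $c=c_0/2$, introduce the $d\times2d$ matrices
\[
A=\big((\si^2-c^2I)^{1/2},\ cI\big),\qquad A'=\big((\si'^2-c^2I)^{1/2},\ c(I-2e\otimes e)\big).
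\]
They satisfy $AA^\top=\si^2$ and $A'A'^\top=\si'^2$. Testing the second order condition at the maximum on the pairs of corresponding columns of $A$ and $A'$ gives
\[
\si^2:\pa^2_{xx}u(t,x)-\si'^2:\pa^2_{xx}u(t,x')\le M\big(c_0^2\phi''(r)+Cr^{2\alpha-1}\big)+o(1).
\]
Also $\pa_tu(t,x)-\pa_tu(t,x')\le0$. Subtracting the equations at the two points, we find
\[
0\le M\big(-c_0^2\alpha r^{\alpha-1}+Cr^{2\alpha-1}\big)+Cr^\alpha+o(1).
\]
This is impossible if $r_0$ is small enough, independently of $M$ and $n$. Hence $|\pa_xu_n|\le M$.

Now fix $(t_0,x_0)$ and $r=\sqrt{T-t_0}$. The function $r^{-1}[u_n(t_0+r^2s,x_0+ry)-u_n(t_0,x_0)]$ and its gradient are bounded for $0\le s\le1$ and $|y|\le1$. It solves an equation of the same type with uniform constants. Applying (A2) and then (A4), we get $|\pa^2_{xx}u_n(t_0,x_0)|\le C/r$.

\emph{Step 4.} In both cases a subsequence of $u_n$ converges locally uniformly to some $u$. By (A4), the functions $\pa^2_{xx}u_n$ are uniformly H\"older continuous in $x$ for $t\le T-\e$. By interpolation, $\pa_xu_n$ and $\pa^2_{xx}u_n$ converge locally uniformly on $[0,T)\times\R^d$, and by the equation so does $\pa_tu_n$. Thus $u$ is a classical solution of \eqref{PDE} with the stated bounds. \qed

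\begin{thebibliography}{99}

\bibitem{AIC} Angenent, S., Ilmanen, T. and Chopp, D. L., A computed example of nonuniqueness of mean curvature flow in $\R^3$, {\it Comm. Partial Differential Equations} 20 (1995), 1937--1958.

\bibitem{An} Antonelli, F., Backward-forward stochastic differential equations, {\it Ann. Appl. Probab.} 3 (1993), 777--793.

\bibitem{Ba} Barlow, M. T., One dimensional stochastic differential equations with no strong solution, {\it J. London Math. Soc.} 26 (1982), 335--347.

\bibitem{Bx} Baxendale, P. H., Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, in {\it Spatial Stochastic Processes}, Birkh\"auser, 1991, 189--218.

\bibitem{Br} Brandt, A., Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, {\it Israel J. Math.} 7 (1969), 254--262.

\bibitem{Ch} Cherny, A. S., On the uniqueness in law and the pathwise uniqueness for stochastic differential equations, {\it Theory Probab. Appl.} 46 (2002), 406--419.

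\bibitem{Cr} Crum, M. M., Associated Sturm--Liouville systems, {\it Quart. J. Math.} 6 (1955), 121--127.

\bibitem{CM} Cvitani\'c, J. and Ma, J., Hedging options for a large investor and forward-backward SDE's, {\it Ann. Appl. Probab.} 6 (1996), 370--398.

\bibitem{De} Delarue, F., On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, {\it Stochastic Process. Appl.} 99 (2002), 209--286.

\bibitem{DG} Delarue, F. and Guatteri, G., Weak existence and uniqueness for forward-backward SDEs, {\it Stochastic Process. Appl.} 116 (2006), 1712--1742.

\bibitem{FI} Fromm, A. and Imkeller, P., Existence, uniqueness and regularity of decoupling fields to multidimensional fully coupled FBSDEs, arXiv:1310.0499.

\bibitem{HRT} Hu, K., Ren, Z. and Touzi, N., On path-dependent multidimensional forward-backward SDEs, arXiv:2201.05016.

\bibitem{HP} Hu, Y. and Peng, S., Solution of forward-backward stochastic differential equations, {\it Probab. Theory Related Fields} 103 (1995), 273--283.

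\bibitem{IL} Ishii, H. and Lions, P.-L., Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\it J. Differential Equations} 83 (1990), 26--78.

\bibitem{JS} Jia, H. and \v Sver\'ak, V., Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, {\it J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{Kh} Khasminskii, R., {\it Stochastic Stability of Differential Equations}, 2nd edition, Springer, 2012.

\bibitem{KS} Krylov, N. V. and Safonov, M. V., A certain property of solutions of parabolic equations with measurable coefficients, {\it Math. USSR Izv.} 16 (1981), 151--164.

\bibitem{LSU} Lady\v zenskaja, O. A., Solonnikov, V. A. and Ural'ceva, N. N., {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LO} Lawson, H. B. and Osserman, R., Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system, {\it Acta Math.} 139 (1977), 1--17.

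\bibitem{Li} Lieberman, G. M., Intermediate Schauder theory for second order parabolic equations IV: time irregularity and regularity, {\it Differential Integral Equations} 5 (1992), 1219--1236.

\bibitem{MPY} Ma, J., Protter, P. and Yong, J., Solving forward-backward stochastic differential equations explicitly: a four step scheme, {\it Probab. Theory Related Fields} 98 (1994), 339--359.

\bibitem{MWZZ} Ma, J., Wu, Z., Zhang, D. and Zhang, J., On well-posedness of forward-backward SDEs: a unified approach, {\it Ann. Appl. Probab.} 25 (2015), 2168--2214.

\bibitem{MZZ} Ma, J., Zhang, J. and Zheng, Z., Weak solutions for forward-backward SDEs: a martingale problem approach, {\it Ann. Probab.} 36 (2008), 2092--2125.

\bibitem{Mo1} Mooney, C., Finite time blowup for parabolic systems in two dimensions, {\it Arch. Ration. Mech. Anal.} 223 (2017), 1039--1055.

\bibitem{Mo2} Mooney, C., Singularities of complex-valued solutions to linear parabolic equations, arXiv:1805.02419.

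\bibitem{DLMF} Olver, F. W. J., Lozier, D. W., Boisvert, R. F. and Clark, C. W. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PT} Pardoux, E. and Tang, S., Forward-backward stochastic differential equations and quasilinear parabolic PDEs, {\it Probab. Theory Related Fields} 114 (1999), 123--150.

\bibitem{PW} Peng, S. and Wu, Z., Fully coupled forward-backward stochastic differential equations and applications to optimal control, {\it SIAM J. Control Optim.} 37 (1999), 825--843.

\bibitem{Sa} Safonov, M. V., Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients, {\it Math. USSR Sb.} 60 (1988), 269--281.

\bibitem{Si} Silvestre, L., Singular solutions to parabolic equations in nondivergence form, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022).

\bibitem{SJM} Star\'a, J., John, O. and Mal\'y, J., Counterexample to the regularity of weak solution of the quasilinear parabolic system, {\it Comment. Math. Univ. Carolin.} 27 (1986), 123--136.

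\bibitem{St} Struwe, M., A counterexample in regularity theory for parabolic systems, {\it Czechoslovak Math. J.} 34 (1984), 183--188.

\bibitem{Ts} Tsirelson, B. S., An example of a stochastic differential equation having no strong solution, {\it Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{WZ} Wang, H. and Zhang, J., Forward backward SDEs in weak formulation, {\it Math. Control Relat. Fields} 8 (2018), 1021--1049; arXiv:1712.08982.

\end{thebibliography}

\end{document}
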